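\documentclass[preprint,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem,microtype}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NQP}{\mathsf{NTIME}(2^{\log^{O(1)}n})}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\Fam}{\mathcal F}
\newcommand{\Occ}{\mathcal O}
\newcommand{\Sh}{\mathcal S}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\biboptions{numbers,sort&compress}
\begin{document}
\begin{frontmatter}
\title{The PSPACE approximation threshold of the directed Hunters and Rabbit game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
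In the Hunters and Rabbit game on an $n$-vertex digraph, an invisible rabbit follows one arc per round while each hunter shoots at one vertex. Deciding whether one hunter suffices was recently shown to be PSPACE-complete. We determine how far this hardness survives approximation. For every $\varepsilon>0$, it is PSPACE-hard to distinguish digraphs on which one hunter wins from digraphs on which $(\log n)^{1-\varepsilon}$ hunters lose. Conversely, every winning strategy can be accelerated: if $k$ hunters win at all, then $2k\log_2 n$ hunters win in quasi-polynomially many rounds, and $k(\log n)^{2+o(1)}$ hunters win in polynomially many rounds. Hence the exponent of the logarithm in our hardness result is optimal unless PSPACE is contained in nondeterministic quasi-polynomial time, and polylogarithmic approximation belongs to NP. Unconditionally, the factor of additional hunters needed to guarantee capture in quasi-polynomial time is $(\log n)^{1-o(1)}$ in the worst case.
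\end{abstract}
\end{frontmatter}

\section{Introduction}
In the Hunters and Rabbit game, an invisible rabbit walks on a finite graph or digraph $D$, crossing one edge or arc per round. In each round, every hunter shoots at a vertex of his choice. The hunters win if they have a finite sequence of shots that meets every possible walk. The \emph{hunting number} $h(D)$ is the least number of hunters who can win, and $h(D,T)$ is the least number who can win within $T$ rounds. We study two related questions: how hard is it to approximate $h(D)$, and how many hunters can be saved by playing for a very long time? Throughout, $n$ is the number of vertices and $\log$ is the binary logarithm.

Britnell and Wildon~\cite{BW} and Haslegrave~\cite{Haslegrave} characterized the undirected graphs on which one hunter wins. Abramovskaya, Fomin, Golovach and Pilipczuk~\cite{AFGP} introduced the hunting number and observed that $2^n$ rounds always suffice. With a loop at every vertex, the game becomes the inspection game of Bernshteyn and Lee~\cite{BL}. NP-hardness on undirected graphs is due to Ben-Ameur, Gahlawat and Maddaloni~\cite{BGM}, who also excluded additive error $O(n^{1-\varepsilon})$, and to Althoetmar, Schade and Sch\"urenberg~\cite{ASS}, who showed that an optimal team may need superpolynomially many rounds.

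The directed game, which contains all these versions, was introduced by Ben-Ameur and Maddaloni~\cite{BM24}. They proved that deciding whether one hunter wins is NP-hard, and deduced that approximation within $2-\varepsilon$ is NP-hard~\cite{BM25}. Recently they proved that the game is PSPACE-complete, both on undirected graphs and for one hunter on digraphs~\cite{BM26}. That reduction keeps every hunter busy in every round of the simulation, and its directed version separates one hunter from two. To our knowledge, no hardness was known for any ratio of at least $2$.

PSPACE-hardness of approximation has been studied for reconfiguration problems, where encoding configurations by error-correcting codes produces constant gaps; see Hirahara and Ohsaka~\cite{HO24,HO26} and Guruswami, Karthik, Manurangsi, Ren and Wu~\cite{GKMRW}. With a polynomial time limit, our game belongs to NP and is a special min-max cut problem. For general min-max cuts, Kasperski and Zieli\'nski~\cite{KZ} proved almost logarithmic inapproximability unless NP has quasi-polynomial algorithms. These results do not address strategies of exponential length in Hunters and Rabbit.

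We show that the directed game stays PSPACE-hard up to an almost logarithmic gap.
\begin{theorem}\label{thm:hard}
For every fixed $\varepsilon>0$, it is PSPACE-hard to distinguish $h(D)=1$ from $h(D)>(\log n)^{1-\varepsilon}$, even on oriented graphs with positive minimum outdegree. Under quasi-polynomial-time reductions, $(\log n)^{1-\varepsilon}$ can be replaced by $c\log n/\log\log n$ for some constant $c>0$.
\end{theorem}
Our second theorem shows that exponentially long strategies become unnecessary just above this gap.
\begin{theorem}\label{thm:fast}
There is a constant $C$ such that every digraph $D$ with $n\geq4$ vertices satisfies
\begin{enumerate}[label=\textup{(\alph*)}]
\item $h\bigl(D,2^{C\log^2n\log\log n}\bigr)\leq 2\,h(D)\log n$;
\item $h(D,n^C)\leq C\,h(D)\log^2n\,(\log\log n)^4$.
\end{enumerate}
\end{theorem}
By~(a), approximation within $2\log n$ is not PSPACE-hard, even under quasi-polynomial-time reductions, unless $\PSPACE\subseteq\NQP$. For such reductions, the threshold is thus located up to a factor $O(\log\log n)$. By~(b), approximation within $(\log n)^{2+o(1)}$ belongs to NP (Corollary~\ref{cor:NP}). Part~(a) is also nearly optimal without any complexity assumption: there are digraphs with $h(D)=1$ on which $(\log n)^{1-\varepsilon}$ hunters need $2^{n^{\Omega(\varepsilon)}}$ rounds (Corollary~\ref{cor:time}). Theorem~\ref{thm:fast} asserts that short strategies exist; it does not give an efficient way to find them. Theorem~\ref{thm:hard} is proved for digraphs only.

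The proof of Theorem~\ref{thm:fast} follows the separator recursion that bounds pathwidth by treewidth times $O(\log n)$~\cite{BGHK}. Its separators move with time: they are time shifts of one optimal strategy. The main step is to find a shift that splits the rabbit's possible positions in a balanced way. We use entropy increments of random walks, in the spirit of Kaimanovich and Vershik~\cite{KV}, an extremal choice modelled on Petridis's proof of Pl\"unnecke's inequality~\cite{Petridis}, and a sampling step inspired by Croot and Sisask~\cite{CS}.

The proof of Theorem~\ref{thm:hard} allows $K$ hunters to simulate $K$ configurations of a computation at once, but prevents them from mixing these configurations. It uses low-degree extensions~\cite{BFLS} and the coordinate-by-coordinate reduction of the sum-check protocol~\cite{LFKN}. As in the combinatorial gap theorem of Barto and Kozik~\cite{BK}, soundness is expressed through short lists, and no PCP theorem is needed.

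Section~2 contains the preliminaries and the proof of Theorem~\ref{thm:fast}. Section~3 contains the lower bounds.

\section{Preliminaries and membership in NP}
A digraph $D=(V,E)$ may have loops. It is \emph{oriented} if it has no loops and no pair of opposite arcs. For $R\subseteq V$, let $N^+(R)$ be the set of out-neighbors of vertices of $R$. A strategy for $k$ hunters is a sequence of sets $W_t\subseteq V$ of size at most $k$. Its \emph{territories} are
\[
R_1=V\setminus W_1,\qquad R_{t+1}=N^+(R_t)\setminus W_{t+1}.
\]
It wins within $T$ rounds if $R_T=\varnothing$, that is, if every walk $v_1,\ldots,v_T$ has $v_t\in W_t$ for some $t$. In particular, a rabbit that cannot move loses. A shortest winning strategy repeats no territory, so $h(D,2^n)=h(D)$~\cite{AFGP,BM25}.

We write $H$ for entropy and $\KL$ for relative entropy, both with natural logarithms, and $\TV$ for total variation distance. We use two standard facts~\cite{CT}. Pinsker's inequality states that $\KL(p\|p')\geq2\TV(p,p')^2$. A distribution on the nonnegative integers with mean $\mu$ has entropy at most $1+\ln(1+\mu)$.

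\subsection{Shifts and corridors}
In proving Theorem~\ref{thm:fast}, we may assume that $n$ is large, since $h(D,2^n)=h(D)$. We may also assume that $k=h(D)\geq1$, since otherwise $D$ is acyclic and $h(D,n+1)=0$. Fix a winning strategy $W_1,\ldots,W_T$ for $k$ hunters. Put $W_t=\varnothing$ for $t\notin[1,T]$, $R_t=V$ for $t\leq0$, and $R_t=\varnothing$ for $t>T$. Then
\begin{equation}\label{eq:closed}
N^+(R_t)\setminus W_{t+1}\subseteq R_{t+1}\qquad(t\in\Z).
\end{equation}
For $s\in\Z$, the hunters \emph{play the shift $s$} on an interval $I$ of rounds if they shoot $W_{s+\ell}$ at every round $\ell\in I$. Put
\[
\Delta_s=\{(v,\ell)\in V\times\Z:v\in R_{s+\ell}\}.
\]
The positions in $\Delta_s$ are \emph{$s$-dirty}, and the others are \emph{$s$-clean}. By~\eqref{eq:closed}, while the shift $s$ is played, a surviving rabbit never passes from an $s$-dirty position to an $s$-clean one.

A \emph{corridor} is a pair $(J,\Omega)$, where $J\subseteq\Z$ is finite and nonempty and $\Omega\subseteq V\times\Z$. Write $\Omega_\ell=\{v:(v,\ell)\in\Omega\}$. A walk $(v_\ell)$, indexed by the rounds from $\min J$ to $\max J$, \emph{follows} the corridor if $v_\ell\in\Omega_\ell$ for all $\ell\in J$. Let $\cost(J,\Omega)$ be the least integer $q\geq0$ such that $qk$ hunters, shooting in these rounds, can hit all such walks. The cost is zero if $\Omega_\ell=\varnothing$ for some $\ell\in J$, and $\cost(J,\Omega)\leq\cost(J',\Omega)$ for nonempty $J'\subseteq J$. Moreover,
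\begin{equation}\label{eq:goal}
h(D,L)\leq k\cdot\cost([1,L],V\times\Z).
\end{equation}

\begin{lemma}\label{lem:split}
If $A,B\subseteq J$ are nonempty, $\max A<\min B$ and $s\in\Z$, then
\[
\cost(J,\Omega)\leq1+\max\{\cost(A,\Omega\setminus\Delta_s),\ \cost(B,\Omega\cap\Delta_s)\}.
\]
\end{lemma}
\begin{proof}
Play the shift $s$ throughout, and add optimal strategies for the two smaller corridors, which occupy disjoint intervals of rounds. A walk that survives the shift is $s$-clean at all rounds of $A$ or $s$-dirty at all rounds of $B$. If it follows $(J,\Omega)$, it therefore follows one of the smaller corridors and is hit.
\end{proof}

We thus want a shift with many dirty positions early and many clean positions late. The next lemma provides one. Its bound does not depend on $T$, which may be exponential. For an integer $L\geq4$, put
\[
N=20\log L,\qquad j=\lceil3\log N\rceil,\qquad \eta(L)=\frac1{80Nj^2}.
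\]
Thus $1/\eta(L)=O\bigl(\log L\,(\log\log L)^2\bigr)$.

\begin{lemma}\label{lem:shift}
Let $\Sigma$ be a finite set, and let $\rho:\Sigma\times\Z\to\{0,1\}$ satisfy $\rho(\sigma,t)=1$ for $t\leq0$ and $\rho(\sigma,t)=0$ for $t\geq T$. Let $(\sigma,a,b)$ be a random triple with $\sigma\in\Sigma$ and integers $1\leq a<b\leq L$. Then some $s\in\Z$ satisfies
\[
\Pr[\rho(\sigma,s+a)=1]>\eta(L)\quad\text{and}\quad\Pr[\rho(\sigma,s+b)=0]>\eta(L).
\]
\end{lemma}
\begin{proof}
We first construct a random sum of steps $b-a$ whose law is not much affected by one more step. Let $\nu$ be the law of $b-a$. For a vector $\lambda=(\lambda_d)_{1\leq d\leq L}$ with $0\leq\lambda_d\leq N\nu(d)$, put $|\lambda|=\sum_d\lambda_d$. Let $w_\lambda$ be the law of $\sum_d dZ_d$, where the $Z_d$ are independent Poisson variables with means $\lambda_d$. Choose $\lambda$ minimizing
\[
H(w_\lambda)-|\lambda|/2.
\]
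A minimum exists because $H(w_\lambda)$ is a sum of nonnegative continuous functions of $\lambda$, hence lower semicontinuous. Write $w=w_\lambda$. Comparison with the vector $N\nu$ gives
\begin{equation}\label{eq:mass}
N\geq|\lambda|\geq N-2\bigl(1+\ln(1+NL)\bigr)\geq N/2.
\end{equation}

Fix $d$ with $\lambda_d>0$, and let $\tau_d$ denote translation of measures by $d$. For $0<\theta\leq\lambda_d$, let $w'$ be the law obtained by decreasing $\lambda_d$ by $\theta$. If $Y'$ has law $w'$ and $Z$ is an independent Poisson variable of mean $\theta$, then $Y'+dZ$ has law $w$. Its mutual information with $Z$ is $H(w)-H(w')$, which is at most $\theta/2$ by minimality. Hence
\[
\frac\theta2\geq\sum_{z\geq0}\Pr[Z=z]\,\KL(\tau_{dz}w'\|w)\geq2\theta e^{-\theta}\,\TV(\tau_dw',w)^2.
\]
Since $\TV(w',w)\leq\theta$, letting $\theta\to0$ gives $\TV(\tau_dw,w)\leq1/2$.

Put $g(y)=\min\{w(y),w(y+d)\}$ and $\beta=w-g$. Then $\tau_dg\leq w$, $0\leq\beta\leq w$, and $\beta$ has total mass at most $1/2$. The $j$-fold convolution $u=w^{*j}$ satisfies
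\[
u=\beta^{*j}+\sum_{i=0}^{j-1}\beta^{*i}*g*w^{*(j-1-i)}.
\]
After translation by $d$, each of the $j$ terms of the sum is at most $u$. Consequently, if $X$ has law $u$, then
\begin{equation}\label{eq:smooth}
\Pr[X+d\in U]\leq j\Pr[X\in U]+2^{-j}\qquad(U\subseteq\Z,\ \lambda_d>0).
\end{equation}
This remains true when an independent integer random variable is added to~$X$.

Now suppose that the lemma fails. Write $\eta=\eta(L)$ and
\[
M=\{s\in\Z:\Pr[\rho(\sigma,s+b)=0]\leq\eta\}.
\]
Then $M$ contains every $s\leq-L$ and no $s\geq T$, and $\Pr[\rho(\sigma,s+a)=1]\leq\eta$ for all $s\notin M$. Define a new triple $\omega=(\sigma',a',b')$ by choosing $d$ with probability $\lambda_d/|\lambda|$, and then sampling the original triple conditioned on $b-a=d$. By~\eqref{eq:mass}, the law of $\omega$ is at most twice the original law.

Let $X$ be independent of $\omega$ and satisfy~\eqref{eq:smooth}. Note that $X+b'=(X+d)+a'$. If $X\in M$ and $X+d\notin M$, then either $X\in M$ and $\rho(\sigma',X+b')=0$, or $X+d$ belongs to
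\[
U_\omega=\{s\notin M:\rho(\sigma',s+a')=1\}.
\]
Conditioning on $X$ shows that the first event has probability at most $2\eta$, and that $\Pr[X\in U_\omega]\leq2\eta$. Conditioning on $\omega$ and using~\eqref{eq:smooth} then bounds the probability of the second event by $2j\eta+2^{-j}$. Thus
\begin{equation}\label{eq:step}
\Pr[X\in M,\ X+d\notin M]\leq4j\eta+2^{-j}.
\end{equation}

Let $Y_1,Y_2$ be independent with law $u$. We can write $Y_2=d_1+\cdots+d_Z$, where the $d_i$ are independent copies of $d$ and $Z$ is an independent Poisson variable of mean $j|\lambda|\leq jN$. Apply~\eqref{eq:step} to $X=s+Y_1+d_1+\cdots+d_{i-1}$, multiply by $\Pr[Z\geq i]$, and sum over $i\geq1$. For every $s\in\Z$, this gives
\begin{equation}\label{eq:exit}
\Pr[s+Y_1\in M,\ s+Y_1+Y_2\notin M]\leq jN(4j\eta+2^{-j})\leq\frac1{10}.
\end{equation}
The probability that $s+Y_1\in M$ tends to $1$ as $s\to-\infty$ and vanishes for $s\geq T$. Take the largest $s$ for which it is at least $1/2$. Since $\Pr[Y_1=0]=e^{-j|\lambda|}\leq1/4$, with probability at least $1/4$ we have both $s+Y_1\in M$ and $Y_1>0$. Given any positive value of $Y_1$, the maximality of $s$ implies that $s+Y_1+Y_2\notin M$ with probability more than $1/2$. The left side of~\eqref{eq:exit} is therefore at least $1/8$, a contradiction.
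\end{proof}

\subsection{Capture in quasi-polynomial time}
Applied to single vertices, Lemma~\ref{lem:shift} removes only a polylogarithmically small fraction of a corridor. Applied to tuples of vertices, it removes a constant fraction at many rounds.

\begin{proof}[Proof of Theorem~\ref{thm:fast}(a)]
Let $q=\lfloor2\log n\rfloor$, let $r$ be the least odd integer exceeding $100\log\log n$, and put $L=n^{7rq}$ and $\eta=\eta(L)$. For large $n$, we have $\eta\geq(\log n)^{-3}$, and hence $e^{-r/18}\leq\eta/4$ and $n^r\geq16/\eta$. We prove by induction on $i$ that, for $J\subseteq[1,L]$,
\begin{equation}\label{eq:inda}
|J|\geq n^{7ri}\ \text{ and }\ \max_{\ell\in J}|\Omega_\ell|<(3/2)^i\quad\Longrightarrow\quad\cost(J,\Omega)\leq i.
\end{equation}
Since $n<(3/2)^q$ and $\log L=O(\log^2n\log\log n)$, the result then follows from~\eqref{eq:goal}.

If some $\Omega_\ell$ with $\ell\in J$ is empty, as happens for $i=0$, the cost is zero. Assume otherwise. For nonempty $J'\subseteq J$, consider the experiment that chooses $\ell\in J'$ uniformly and then chooses a tuple $\sigma$ of $r$ independent uniform vertices of $\Omega_\ell$. Let $p_{J'}$ be the law of $\sigma$. If $|J'|$ is even and $A,B$ are its first and second halves, then
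\begin{align*}
H(p_{J'})-\frac{H(p_A)+H(p_B)}2&=\frac{\KL(p_A\|p_{J'})+\KL(p_B\|p_{J'})}2\\
&\geq\frac{\TV(p_A,p_B)^2}2.
\end{align*}
Start from a subset $J'$ whose size is a power of two and at least $|J|/2$. While $\TV(p_A,p_B)>1/2$, replace $J'$ by a half of smallest entropy. Each replacement lowers the entropy by at least $1/8$, so there are at most $8r\ln n\leq6r\log n$ replacements. We obtain $A,B\subseteq J$ with
\[
\max A<\min B,\qquad|A|=|B|\geq\frac{|J|}{4n^{6r}},\qquad\TV(p_A,p_B)\leq\frac12.
\]

Draw $\sigma$ with probability proportional to $\min\{p_A(\sigma),p_B(\sigma)\}$. Draw $a$ from the conditional law of $\ell$ given $\sigma$ in the experiment for $A$, and draw $b$ likewise for $B$. The laws of $(\sigma,a)$ and $(\sigma,b)$ are at most twice those of the respective experiments. Put $\rho(\sigma,t)=1$ exactly when more than half of the entries of $\sigma$ lie in $R_t$, and let $s$ be given by Lemma~\ref{lem:shift}.

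In the experiment for $A$, we have $\rho(\sigma,s+\ell)=1$ with probability more than $\eta/2$. Let $A'$ be the set of $\ell\in A$ for which at least a third of $\Omega_\ell$ lies in $R_{s+\ell}$. Given $\ell\notin A'$, Hoeffding's inequality bounds the probability that $\rho(\sigma,s+\ell)=1$ by $e^{-r/18}\leq\eta/4$. Hence $|A'|\geq\eta|A|/4\geq n^{7r(i-1)}$. In the same way, the set $B'$ of $\ell\in B$ for which at least a third of $\Omega_\ell$ lies outside $R_{s+\ell}$ has size at least $n^{7r(i-1)}$. By induction, the corridors $(A',\Omega\setminus\Delta_s)$ and $(B',\Omega\cap\Delta_s)$ have cost at most $i-1$. Lemma~\ref{lem:split} gives~\eqref{eq:inda}.
\end{proof}

\subsection{Capture in polynomial time}
For a polynomial bound, shrinking a corridor by a constant factor must cost only a constant factor in time. We use a different measure of its size. For an interval $I$ of rounds, put
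\[
\delta_v(I,\Omega)=\frac{|\{\ell\in I:v\in\Omega_\ell\}|}{|I|},\qquad
\Phi(I,\Omega)=\Bigl(\sum_{v\in V}\sqrt{\delta_v(I,\Omega)}\Bigr)^2.
\]
We have $\Phi(I,\Omega)\leq n^2$. Also, $\Phi(I,\Omega)$ is at least the average of $|\Omega_\ell|$ over $I$, so $\Phi(I,\Omega)<1$ implies $\cost(I,\Omega)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:fast}(b)]
Put $\kappa=1/256$, and let $t_0=O(\log n)$ be the least integer with $(1-\kappa)^{-t_0}>n^2$. Let $L=n^{O(1)}$ be the least power of two with $L\geq n2^{15t_0}$, and put $\eta=\eta(L)$. Define $\alpha_i=0.6\cdot2^{-i}$, let $m$ be the least integer with $16\alpha_m\leq\eta$, and put
\[
q=54(m+1)^22^m=O\bigl(\log n\,(\log\log n)^4\bigr).
\]
We prove by induction on $t$ that, for every interval $I\subseteq[1,L]$ whose length is a power of two,
\begin{equation}\label{eq:indb}
|I|\geq n2^{15t}\ \text{ and }\ \Phi(I,\Omega)<(1-\kappa)^{-t}\quad\Longrightarrow\quad\cost(I,\Omega)\leq tq.
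\end{equation}
The case $t=t_0$ and~\eqref{eq:goal} give the result.

Write $\Phi=\Phi(I,\Omega)$ and $\delta_v=\delta_v(I,\Omega)$. We may assume that $\Phi\geq1$, so $t\geq1$. Let $i\geq0$, let $X\subseteq\Omega$, and let $G\subseteq I$ be an interval whose length is a power of two and at least $|I|/2^{15(i+1)}$. Then
\begin{equation}\label{eq:rec}
\Phi(G,X)\leq(1-\kappa)^{i+1}\Phi\quad\Longrightarrow\quad\cost(G,X)\leq(t-1)q.
\end{equation}
Indeed, the induction hypothesis applies if $i+1\leq t$, and otherwise $\Phi(G,X)<1$.

Ignore the vertices with $\delta_v=0$. The numbers $\pi_v=\sqrt{\delta_v/\Phi}$ form a probability distribution. For an interval $G\subseteq I$ and $X\subseteq\Omega$, define the \emph{mass}
\[
\mu(G,X)=\sum_v\pi_v\,\frac{\delta_v(G,X)}{\delta_v}.
\]
Mass is additive in $X$. When $G$ is divided into equal intervals, its mass is the average of their masses. We have $\mu(I,\Omega)=1$ and $\mu(G,\Omega)\leq|I|/|G|$, and the Cauchy--Schwarz inequality gives
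\begin{equation}\label{eq:CS}
\Phi(G,X)\leq\Phi\cdot\mu(G,X).
\end{equation}

\smallskip\noindent\emph{Coupling early and late positions.}
Divide $I$ into eight equal consecutive intervals $I_1,\ldots,I_8$. If $\Phi(I_h,\Omega)\leq(1-\kappa)\Phi$ for some $h$, we are done by~\eqref{eq:rec}. Assume otherwise. By~\eqref{eq:CS}, the eight masses $\mu(I_h,\Omega)$ are all at least $1-\kappa$. Their average is $1$, so they are all at most $1+7\kappa$. Put $x^h_v=\delta_v(I_h,\Omega)/\delta_v$. Then
\[
\sum_v\pi_v\Bigl(\sqrt{x^h_v}-1\Bigr)^2=\mu(I_h,\Omega)-2\sqrt{\Phi(I_h,\Omega)/\Phi}+1\leq9\kappa.
\]
Thus the vertices with $x^h_v<1/4$ have $\pi$-measure at most $36\kappa\leq1/4$.

Draw a vertex $\sigma$ from $\pi$ conditioned on $x^1_\sigma,x^5_\sigma\geq1/4$, an event of probability at least $1/2$. Draw $a\in I_1$ and $b\in I_5$ uniformly subject to $(\sigma,a),(\sigma,b)\in\Omega$. For every $X\subseteq\Omega$,
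\begin{equation}\label{eq:couple}
\Pr[(\sigma,a)\in X]\leq8\mu(I_1,X),\qquad\Pr[(\sigma,b)\in X]\leq8\mu(I_5,X).
\end{equation}
Since $\mu(I_3,\Omega)\leq2\alpha_0$, every shift belongs to at least one of
\[
\Sh^-=\{s:\mu(I_3,\Omega\cap\Delta_s)\leq\alpha_0\},\qquad
\Sh^+=\{s:\mu(I_3,\Omega\setminus\Delta_s)\leq\alpha_0\}.
\]

\smallskip\noindent\emph{Trimming the corridor.}
Put $B_0=I_3$ and $B_m=I_1$. Place disjoint intervals $B_1,\ldots,B_{m-1}$ in $I_2$, from right to left, with $|B_i|$ the largest power of two not exceeding $|I|/(8(i+1)^2)$. They fit because $\sum_{i\geq1}(i+1)^{-2}<1$. For $0\leq i\leq m$, we have $|B_i|\geq|I|/(16(i+1)^2)$, and hence $\mu(B_i,\Omega)\leq16(i+1)^2$. These intervals, and the slots defined below, have length at least one, because $|I|\geq n$ and $2^m$ is polylogarithmic in $n$.

We construct $\Omega=\Omega^0\supseteq\Omega^1\supseteq\cdots\supseteq\Omega^m$ such that
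\begin{equation}\label{eq:trim}
\mu(B_i,\Omega^i\cap\Delta_s)\leq\alpha_i\qquad(s\in\Sh^-).
\end{equation}
This holds for $i=0$. Given $\Omega^i$ with $i<m$, start from $X=\Omega^i$. While some $s\in\Sh^-$ has $\mu(B_{i+1},X\cap\Delta_s)>\alpha_{i+1}$, select $s$ and replace $X$ by $X\setminus\Delta_s$. Let $\Omega^{i+1}$ be the final set, and let $S_i$ be the set of selected shifts. No shift is selected twice, even for different $i$, and
\[
|S_i|\leq16(i+2)^2/\alpha_{i+1}\leq54(i+2)^22^i.
\]
In total, at most $q$ shifts are selected.

For $i<m$, divide $B_i$ into equal intervals, called \emph{slots}, whose number is the least power of two that is at least $162(i+2)^22^i$. Each slot has length at least
\[
\frac{|I|}{5184\,(i+1)^2(i+2)^22^i}\geq\frac{|I|}{2^{15(i+1)}}.
\]
For each $s\in S_i$, Markov's inequality and~\eqref{eq:trim} show that at least a third of the slots $G$ satisfy
\[
\mu(G,\Omega^i\cap\Delta_s)\leq\tfrac32\alpha_i\leq(1-\kappa)^{i+1}.
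\]
We can therefore assign distinct such slots $G_s$ to the shifts $s\in S_i$. By~\eqref{eq:CS} and~\eqref{eq:rec}, the corridor $(G_s,\Omega^i\cap\Delta_s)$ has cost at most $(t-1)q$.

Play all selected shifts throughout $I$, and in each assigned slot add an optimal strategy for its corridor. This uses at most $tqk$ hunters, and at most $qk$ during $I_1$. We claim that a surviving walk following $(I,\Omega)$ lies in $\Omega^i$ at all rounds of $I$ up to $\max B_i$. This is clear for $i=0$. Suppose it holds for $i$, and let $s\in S_i$. The walk survives the slot $G_s$, so it is $s$-clean at some round of $G_s$, and hence at all earlier rounds of $I$. This proves the claim for $i+1$.

Put $\Omega^-=\Omega^m$. Every such walk follows $(I_1,\Omega^-)$. If $\mu(I_1,\Omega\setminus\Omega^-)\geq1/32$, then
\[
\mu(I_1,\Omega^-)\leq1+7\kappa-1/32=1-\kappa.
\]
By~\eqref{eq:CS} and~\eqref{eq:rec}, the remaining $(t-1)qk$ hunters then hit all these walks during $I_1$, and~\eqref{eq:indb} holds.

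There is a symmetric construction for $\Sh^+$. Its intervals run from $I_3$ through $I_4$ to $I_5$, and it removes clean positions instead of dirty ones. A walk that survives the slot of a selected shift $s$ is now $s$-dirty at some round of that slot, and hence at all later rounds of $I$. We obtain $\Omega^+\subseteq\Omega$ with
\begin{equation}\label{eq:trimplus}
\mu(I_5,\Omega^+\setminus\Delta_s)\leq\alpha_m\qquad(s\in\Sh^+),
\end{equation}
such that~\eqref{eq:indb} holds if $\mu(I_5,\Omega\setminus\Omega^+)\geq1/32$.

\smallskip\noindent\emph{One of the two constructions succeeds.}
Suppose that both removed masses are less than $1/32$. By~\eqref{eq:couple}, with probability at least $1/2$ we have $(\sigma,a)\in\Omega^-$ and $(\sigma,b)\in\Omega^+$. Condition the triple on this event, and put $\rho(v,\ell)=1$ exactly when $v\in R_\ell$. For $s\in\Sh^-$, equations~\eqref{eq:couple} and~\eqref{eq:trim} give $\Pr[\rho(\sigma,s+a)=1]\leq16\alpha_m\leq\eta$. For $s\in\Sh^+$, equations~\eqref{eq:couple} and~\eqref{eq:trimplus} give $\Pr[\rho(\sigma,s+b)=0]\leq\eta$. Since $\Sh^-\cup\Sh^+=\Z$, this contradicts Lemma~\ref{lem:shift}.
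\end{proof}

\begin{corollary}\label{cor:NP}
Consider the promise problem of distinguishing $h(D)\leq k$ from $h(D)>g(n)k$, given $D$ and $k$. For $g(n)=2\log n$, it belongs to $\NQP$. For $g(n)=C\log^2n\,(\log\log n)^4$, it belongs to $\mathsf{NP}$.
\end{corollary}
\begin{proof}
Guess a strategy with at most $g(n)k$ hunters and with the length given by Theorem~\ref{thm:fast}, and compute its territories. A winning guess exists if $h(D)\leq k$, and none exists if $h(D)>g(n)k$.
\end{proof}

\section{PSPACE-hardness}
We reduce from the following problem.

\smallskip
\begingroup
\setlength{\fboxsep}{8pt}
\noindent\fbox{%
\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
\textbf{Halting of a cyclic program.}\smallskip\\
\textbf{Input:} the initial contents $x_0$ of $m$ Boolean registers, and instructions $g_1,\ldots,g_P$ with $P\leq m$. Each instruction is an assignment $x(c)\leftarrow1-x(a)x(b)$ or a test ``halt if $x(a)\neq0$''.\\[2pt]
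\textbf{Question:} does the program halt when its instructions are executed cyclically?
\end{minipage}}
\endgroup
\smallskip

This problem is PSPACE-hard. The assignments are NAND gates, so one cycle of instructions can compute the next configuration of a polynomial-space Turing machine, copy it back, and test for acceptance. We may add unused registers, and so assume that $P\leq m$ and that $m$ is large.

\subsection{Construction}
The rabbit's vertex will represent a set of configurations. One hunter can force this set to contain the current configuration of the program. Against $K$ hunters, the rabbit can use sets that describe at most $K+1$ configurations, all of which really occur.

Fix integers $K\geq1$ and $d\geq2$, and put $r=\lceil\log m/\log d\rceil$. Let $\F$ be a prime field with $(K+1)^3d<|\F|\leq2(K+1)^3d$. Let $\X$ be the space of polynomials over $\F$ in $r$ variables with degree less than $d$ in each variable. Every function on $\{0,\ldots,d-1\}^r$ extends to exactly one member of $\X$. Identify the registers with distinct points of this grid, and identify each configuration with the polynomial extending it, with value zero at unused grid points.

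Each instruction extends to a partial map on $\X$. An assignment becomes
\[
g(x)=x+\bigl(1-x(a)x(b)-x(c)\bigr)\chi_c,
\]
where $\chi_c\in\X$ extends the indicator of $c$ on the grid. A test becomes the identity map on $\{x:x(a)=0\}$. In both cases, for every $p\in\F^r$, the values of $x$ at $p$ and at the at most three registers of $g$ determine whether $g(x)$ is defined and, if so, its value at $p$.

A \emph{view} is a nonempty set of at most four points of $\F^r$, or a nonempty union of at most four lines parallel to the same coordinate axis. A view $Q$ partitions $\X$ into at most $|\F|^{4d}$ \emph{cells}, two polynomials being in the same cell when they agree on $Q$. For $\Lambda\subseteq\X$, let $[\Lambda]_Q$ be the union of the cells that meet $\Lambda$, and write $[\Lambda]_p$ when $Q=\{p\}$. Note that $[\Lambda]_{Q'}\subseteq[\Lambda]_Q$ if $Q\subseteq Q'$.

Order the cells of each view arbitrarily. An \emph{interval} is a nonempty union of consecutive cells. Let $\Fam$ consist of all unions of at most $K+2$ intervals of a single view, including the empty union, together with their complements in $\X$. In particular, $[\Lambda]_Q\in\Fam$ whenever $|\Lambda|\leq K+1$.

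A \emph{rule} is a sequence of $K+1$ pairs $(S_i,S'_i)$ of members of $\Fam$. We use the following rules. In (R2) and (R3), $U$ is the union of any $K+1$ or $K+2$ pairwise disjoint intervals $J_1,J_2,\ldots$ of one view.
\begin{enumerate}[label=(R\arabic*)]
\item For $S,S'\in\Fam$ with $S\subseteq S'$, take $K+1$ copies of $(S,S')$.
\item Take the pairs $(U,\ U\setminus J_i)$ for $1\leq i\leq K+1$.
\item Take the pairs $\bigl(\X\setminus(U\setminus J_i),\ \X\setminus U\bigr)$ for $1\leq i\leq K+1$.
\end{enumerate}
In every rule, the sets $S_i\setminus S'_i$ are pairwise disjoint.

The digraph $D$ consists of cyclically ordered layers, and every arc goes from one layer to the next. A \emph{plain layer} contains $K+1$ copies of each $S\in\Fam$. A \emph{rule layer} contains these copies and $K+1$ \emph{rule vertices}, one for each pair of its rule. A \emph{pass} lists all rules, each as a rule layer followed by a plain layer. For each instruction $g_j$, \emph{stage $j$} consists of a plain \emph{entry layer} followed by $|\Fam|+1$ passes. Stage $P$ is followed by stage $1$. The arcs are as follows.
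\begin{itemize}
\item Within a stage, every copy of $S$ has an arc to every copy of $S$ in the next layer.
\item The rule vertex of $(S_i,S'_i)$ receives arcs from all copies of $S_i$ in the previous layer, and sends arcs to all copies of $S'_i$ in the next layer.
\item If $g_j$ is defined on all of $S$ and $g_j(S)\subseteq S'$, then every copy of $S$ in the last layer of stage $j$ has an arc to every copy of $S'$ in the next entry layer.
\end{itemize}
Finally, delete from the entry layer of stage $1$ all copies of sets that do not contain $x_0$.

Call a family $\Occ\subseteq\Fam$ \emph{stable} if every rule has a pair with $S_i\notin\Occ$ or $S'_i\in\Occ$. By (R1), a stable family is closed under taking supersets in $\Fam$. Say that $\Occ$ \emph{holds} a set $\Lambda\subseteq\X$ of size at most $K+1$ if $[\Lambda]_p\in\Occ$ for every $p\in\F^r$. In the next three lemmas, $\Occ$ is stable.

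\begin{lemma}\label{lem:certificate}
Let $Q$ be a view, let $|\Lambda|\leq K+1$, and suppose that $[\Lambda]_Q\notin\Occ$. Then there is $\Gamma\subseteq\X$ with $|\Gamma|\leq K$ such that $[\Gamma]_Q\cap[\Lambda]_Q=\varnothing$ and $\X\setminus[\Gamma]_Q\notin\Occ$.
\end{lemma}
\begin{proof}
Consider the unions $U$ of at most $K+2$ intervals of $Q$ that are disjoint from $[\Lambda]_Q$ and satisfy $\X\setminus U\notin\Occ$. The complement of $[\Lambda]_Q$ is one of them. Choose an inclusion-minimal one. If $U$ has more than $K$ cells, it can be partitioned into $K+1$ or $K+2$ intervals. Stability under (R3) then gives $\X\setminus(U\setminus J_i)\notin\Occ$ for some $i$, contrary to minimality. So $U$ has at most $K$ cells, and we let $\Gamma$ contain one polynomial from each.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $\Lambda_1,\ldots,\Lambda_t\subseteq\X$ have size at most $K+1$, where $t\leq K+1$. Let $Q$ be a view consisting of at most four points, and suppose that $[\Lambda_i]_Q\notin\Occ$ for all $i$. Then some point $p$ satisfies $[\Lambda_i]_p\notin\Occ$ for all $i$.
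\end{lemma}
\begin{proof}
Fix a coordinate. For $\alpha\in\F$, let $Q_\alpha$ be obtained by setting this coordinate to $\alpha$ in every point of $Q$. The union $Q'$ of all $Q_\alpha$ is a view containing $Q$, so $[\Lambda_i]_{Q'}\notin\Occ$. Let $\Gamma_i$ be given by Lemma~\ref{lem:certificate} for $\Lambda_i$ and $Q'$.

Any $x\in\Lambda_i$ and $y\in\Gamma_i$ differ on one of the lines of $Q'$, where $x-y$ restricts to a nonzero polynomial of degree less than $d$. They therefore agree on $Q_\alpha$ for fewer than $d$ values of $\alpha$. There are fewer than $(K+1)^3$ triples $(i,x,y)$, so for some $\alpha$ none of these pairs agrees on $Q_\alpha$. For this $\alpha$ and every $i$,
\[
[\Lambda_i]_{Q_\alpha}\subseteq\X\setminus[\Gamma_i]_{Q'},
\]
and hence $[\Lambda_i]_{Q_\alpha}\notin\Occ$. Replace $Q$ by $Q_\alpha$ and repeat with the next coordinate. After $r$ steps, the view is a single point.
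\end{proof}

\begin{lemma}\label{lem:list}
If $\Occ$ holds $\Lambda$, then some $\Lambda'\subseteq\Lambda$ with $|\Lambda'|\leq K$ satisfies $[\Lambda']_Q\in\Occ$ for every view $Q$ consisting of at most four points.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:merge} with $t=1$, it suffices to find a subset of size at most $K$ that $\Occ$ holds. Suppose there is none. Then $\Lambda=\{x_1,\ldots,x_{K+1}\}$, and for each $\Lambda_i=\Lambda\setminus\{x_i\}$ there is a point $p_i$ with $[\Lambda_i]_{p_i}\notin\Occ$.

If a point $p$ satisfies $[\Lambda_i]_p\notin\Occ$ for all $i<t$, then $[\Lambda_i]_{\{p,p_t\}}\notin\Occ$ for all $i\leq t$, and Lemma~\ref{lem:merge} replaces this pair of points by one point. By induction, there is a point $p$ with $[\Lambda_i]_p\notin\Occ$ for all $i\leq K+1$. On the other hand, $U=[\Lambda]_p$ belongs to $\Occ$. Thus the cells $J_i=[\{x_i\}]_p$ are distinct, and $U\setminus J_i=[\Lambda_i]_p\notin\Occ$ for every $i$. This contradicts stability under (R2).
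\end{proof}

\begin{proposition}\label{prop:reduction}
The digraph $D$ is oriented and can be constructed in time $|\F|^{O(r+dK)}$. If the program halts, then $h(D)\leq1$. If it executes $z\geq1$ instructions without halting, then $h(D,z)>K$. In particular, $h(D)>K$ if it never halts.
\end{proposition}
\begin{proof}
Suppose that the program halts, and consider a rabbit in the entry layer of stage $1$. The hunter runs the program, executing one instruction per stage. He ensures that, in every plain layer, the rabbit occupies a copy of a set containing the current configuration $x$. This holds initially, with $x=x_0$. In a rule layer, at most one pair has $x\in S_i\setminus S'_i$, and the hunter shoots its rule vertex. Every other way through the layer preserves the property. The arcs between stages preserve it when $x$ is replaced by $g_j(x)$. When the program halts, $g_j(x)$ is undefined, so the rabbit has no arc out of the last layer and loses.

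The rabbit's initial layer determines its layer at all times. The hunter treats the possible initial layers in turn, waiting each time until the corresponding rabbit would reach the entry layer of stage $1$. Hence $h(D)\leq1$.

Now suppose that the first $z$ instructions do not halt, and fix a strategy for $K$ hunters. Consider only rabbits that start in the entry layer of stage $1$. Call $S\in\Fam$ \emph{occupied} at a round if such a rabbit can be on a copy of $S$ after the shots of that round. We prove the following for $0\leq i\leq z$. At the entry layer reached after $i$ stages, the occupied family holds a set $\Lambda$ of at most $K+1$ configurations, each of which occurs in the run after $i'$ instructions, for some $i'\leq i$ with $i'\equiv i\pmod P$. This implies that the rabbit can survive more than $z$ rounds.

For $i=0$, take $\Lambda=\{x_0\}$. Every set in the entry layer is occupied, since the hunters cannot shoot all its $K+1$ copies. Suppose that the statement holds for some $i<z$, and let $g$ be the instruction of the current stage. For the same reason, an occupied set stays occupied until the end of the stage. As there are $|\Fam|+1$ passes, the occupied family is constant during one of them, including the plain layer that precedes it. Call this family $\Occ$. In each rule layer of that pass, some rule vertex is not shot. If the first set of its pair is occupied, then the second is occupied in the next plain layer. Thus $\Occ$ is stable, and it holds $\Lambda$.

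Let $\Lambda'$ be given by Lemma~\ref{lem:list}. Since $i<z$, the map $g$ is defined on $\Lambda'$. Put $\Lambda''=g(\Lambda')$, adding $x_0$ if the next stage is stage $1$. Then $|\Lambda''|\leq K+1$. For a point $p$, let $Q$ consist of $p$ and the registers of $g$. The set $[\Lambda']_Q$ is occupied at the end of the stage. The map $g$ is defined on all of it and sends it into $[\Lambda'']_p$. The copies of $[\Lambda'']_p$ were not deleted from the next entry layer, so this set is occupied there. This proves the statement for $i+1$.

There are at most $(r+1)|\F|^{4r}$ views, each with $|\F|^{O(dK)}$ lists of at most $K+2$ intervals. Since $P\leq m\leq|\F|^r$, the numbers of sets, rules and vertices are all $|\F|^{O(r+dK)}$. Each of the conditions $S=S'$, $S\subseteq S'$, and ``$g_j$ is defined on $S$ and maps it into $S'$'' involves only the restriction of $\X$ to two views and three further points. This restriction is a linear space of dimension at most $8d+3$, which can be computed by Gaussian elimination and enumerated. Finally, there are at least three layers, so $D$ is oriented.
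\end{proof}

\subsection{Approximation and capture time}
\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take the digraph of Proposition~\ref{prop:reduction} and repeatedly delete vertices of outdegree zero. Such a vertex can only be the last vertex of a walk, so the hunting number does not change. Then add a disjoint directed triangle, whose hunting number is $1$. The resulting digraph is oriented and has positive minimum outdegree. Its hunting number is $1$ if the program halts, and exceeds $K$ otherwise. Its order $n$ satisfies
\[
\log n=O\bigl((r+dK)\log|\F|\bigr).
\]

For the first assertion, assume that $\varepsilon<1$ and take
\begin{equation}\label{eq:parameters}
d=\bigl\lceil(\log m)^{\varepsilon/4}\bigr\rceil,\qquad K=\bigl\lceil(\log m)^{1-\varepsilon/2}\bigr\rceil.
\end{equation}
Then $\log|\F|=O(\log\log m)$, so $r\log|\F|=O(\varepsilon^{-1}\log m)$ and $dK\log|\F|=o(\log m)$. The reduction takes time $m^{O(1/\varepsilon)}$, and $K\geq(\log n)^{1-\varepsilon}$ for large $m$.

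For the second assertion, take $d=2$ and $K=r=\lceil\log m\rceil$. The reduction takes time $m^{O(\log\log m)}$. Moreover, $\log n=O(K\log K)$, which gives $K=\Omega(\log n/\log\log n)$.
\end{proof}

\begin{corollary}\label{cor:time}
For every $0<\varepsilon<1$, there are $\delta=\Omega(\varepsilon)$ and infinitely many oriented graphs $D$ with $h(D)=1$ and $h\bigl(D,2^{n^\delta}\bigr)>(\log n)^{1-\varepsilon}$.
\end{corollary}
\begin{proof}
Use a program that increments a binary counter of $\Omega(m)$ bits in each cycle and halts on overflow. It executes $2^{\Omega(m)}$ instructions before halting. Apply Proposition~\ref{prop:reduction} with the parameters~\eqref{eq:parameters}, and add a disjoint directed triangle. Then $h(D)=1$ and $n\leq m^{O(1/\varepsilon)}$, while $K\geq(\log n)^{1-\varepsilon}$ hunters need $2^{\Omega(m)}$ rounds.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFGP} T.~V. Abramovskaya, F.~V. Fomin, P.~A. Golovach, M.~Pilipczuk, How to hunt an invisible rabbit on a graph, European J. Combin. 52 (2016) 12--26.
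\bibitem{ASS} J.~Althoetmar, J.~Schade, T.~Sch\"urenberg, Complexity of firefighting on graphs, arXiv:2505.11082.
\bibitem{BFLS} L.~Babai, L.~Fortnow, L.~A. Levin, M.~Szegedy, Checking computations in polylogarithmic time, in: Proc. STOC, 1991.
\bibitem{BK} L.~Barto, M.~Kozik, Combinatorial gap theorem and reductions between promise CSPs, in: Proc. SODA, 2022, arXiv:2107.09423.
\bibitem{BGM} W.~Ben-Ameur, H.~Gahlawat, A.~Maddaloni, Hunting a rabbit: complexity, approximability and some characterizations, arXiv:2502.15982.
\bibitem{BM24} W.~Ben-Ameur, A.~Maddaloni, A cops and robber game and the meeting time of synchronous directed walks, Networks 84 (2024).
\bibitem{BM25} W.~Ben-Ameur, A.~Maddaloni, Complexity results for a cops and robber game on directed graphs, Networks 86 (2025) 144--156.
\bibitem{BM26} W.~Ben-Ameur, A.~Maddaloni, PSPACE-completeness of the Hunters and Rabbit game, arXiv:2610.18537.
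\bibitem{BL} A.~Bernshteyn, E.~Lee, Searching for an intruder on graphs and their subdivisions, Electron. J. Combin. 29 (2022).
\bibitem{BGHK} H.~L. Bodlaender, J.~R. Gilbert, H.~Hafsteinsson, T.~Kloks, Approximating treewidth, pathwidth, frontsize, and shortest elimination tree, J. Algorithms 18 (1995) 238--255.
\bibitem{BW} J.~R. Britnell, M.~Wildon, Finding a princess in a palace: a pursuit--evasion problem, Electron. J. Combin. 20 (2013).
\bibitem{CT} T.~M. Cover, J.~A. Thomas, Elements of Information Theory, 2nd ed., Wiley, 2006.
\bibitem{CS} E.~Croot, O.~Sisask, A probabilistic technique for finding almost-periods of convolutions, Geom. Funct. Anal. 20 (2010) 1367--1396.
\bibitem{GKMRW} V.~Guruswami, Karthik C.~S., P.~Manurangsi, X.~Ren, K.~Wu, On inapproximability of reconfiguration problems: PSPACE-hardness and some tight NP-hardness results, arXiv:2312.17140.
\bibitem{Haslegrave} J.~Haslegrave, An evasion game on a graph, Discrete Math. 314 (2014) 1--5.
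\bibitem{HO24} S.~Hirahara, N.~Ohsaka, Probabilistically checkable reconfiguration proofs and inapproximability of reconfiguration problems, in: Proc. STOC, 2024, arXiv:2401.00474.
\bibitem{HO26} S.~Hirahara, N.~Ohsaka, Optimal PSPACE-hardness of approximating $q$-CSP reconfiguration, arXiv:2607.28099.
\bibitem{KV} V.~A. Kaimanovich, A.~M. Vershik, Random walks on discrete groups: boundary and entropy, Ann. Probab. 11 (1983) 457--490.
\bibitem{KZ} A.~Kasperski, P.~Zieli\'nski, On the approximability of minmax (regret) network optimization problems, Inform. Process. Lett. 109 (2009), arXiv:0804.0396.
\bibitem{LFKN} C.~Lund, L.~Fortnow, H.~Karloff, N.~Nisan, Algebraic methods for interactive proof systems, J. ACM 39 (1992) 859--868.
\bibitem{Petridis} G.~Petridis, New proofs of Pl\"unnecke-type estimates for product sets in groups, Combinatorica 32 (2012) 721--733.
\end{thebibliography}
\end{document}
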